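\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[An exact formula for the smallest parts function]{A rapidly convergent exact formula for the smallest parts function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We express Andrews' function $\spt(n)$ as a series of Kloosterman sums which converges faster than any power, and we bound the remainder explicitly. It follows that $\spt(n)$ is the integer nearest to a sum of $n^{1/2+o(1)}$ terms. We also show that no formula of this type with $O(\sqrt n)$ terms has error $o(n^{1/4})$.
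\end{abstract}
\maketitle

\section{Introduction}
Andrews' function $\spt(n)$ \cite{andrews} counts the appearances of the smallest part, summed over all partitions of $n$. Thus $\spt(3)=5$, as one sees from
\[
\underline{3},\qquad 2+\underline{1},\qquad \underline{1}+\underline{1}+\underline{1}.
\]
Throughout we write
\[
\lambda=\lambda(n):=\frac{\pi}{6}\sqrt{24n-1}.
\]
Bringmann \cite{bringmann} determined the asymptotic behavior of $\spt(n)$. Locus Dawsey and Masri \cite{LM} gave an effective error term, which Gonz\'alez sharpened as follows.

\begin{theorem}[\cite{gonzalez}, Thm. 1.2]\label{thm:G}
If $n\geq1$, then
\[
\spt(n)=\frac{\sqrt3}{\pi\sqrt{24n-1}}e^{\lambda}+E_s(n),\qquad |E_s(n)|<4.1e^{\lambda/2}.
\]
\end{theorem}

With a second main term he obtained the error bound $8e^{\lambda/3}$ \cite[Thm. 1.3]{gonzalez}. For the partition function $p(n)$ much more is true: Hardy and Ramanujan \cite{HR} showed that $O(\sqrt n)$ terms leave an error which tends to zero. We ask how many terms are needed for $\spt(n)$.

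Let $s(d,c)$ be the Dedekind sum, let $e(x):=e^{2\pi ix}$, and put
\[
A_c(n):=\sum_{\substack{d\bmod c\\(d,c)=1}}e^{\pi is(d,c)}e\Big(-\frac{dn}{c}\Big).
\]
For a function $w$ on $(0,\infty)$ write
\[
\Sigma_N(n,w):=\frac{\pi}{6}(24n-1)^{\frac14}\sum_{c\leq N}\frac{A_c(n)}{c}\,w\Big(\frac{\lambda}{c}\Big),
\qquad \Sigma(n,w):=\lim_{N\to\infty}\Sigma_N(n,w).
\]
Theorem \ref{thm:G} comes from the formula of Ahlgren and Andersen \cite[Thm. 1]{AA},
\begin{equation}\label{eq:AA}
\spt(n)=\Sigma(n,g),\qquad g:=I_{\frac12}-I_{\frac32},
\end{equation}
whose convergence is only conditional. We replace $g$ by a function which is extremely small near $0$ and which gives the same sum for every $n$.

Let $0<r_1\leq r_2\leq\cdots$ be the real spectral parameters of the Maass cusp forms of weight $1/2$ with the eta multiplier on $\SL_2(\Z)$. For $a>\pi/48$ define
\[
G_a(s):=e^{as^2}\prod_{j\geq1}\Big(1-\frac{s^4}{16r_j^4}\Big),\qquad
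h_a(s):=\frac{G_a(s)}{G_a(\frac12)(s^2-\frac14)}-\frac{G_a(s)}{G_a(\frac32)(s^2-\frac94)},
\]
and
\begin{equation}\label{eq:V}
V_a(u):=\frac{1}{\pi i}\int_{2-i\infty}^{2+i\infty}h_a(s)I_s(u)\,s\,ds.
\end{equation}

\begin{theorem}\label{thm:main}
Let $a>\pi/48$. Then $V_a(u)\ll_a\exp(-\frac{1}{8a}\log^2u)$ for $0<u\leq1$, and for all $n\geq1$ we have
\begin{equation}\label{eq:exact}
\spt(n)=\frac{\pi}{6}(24n-1)^{\frac14}\sum_{c=1}^\infty\frac{A_c(n)}{c}\,V_a\Big(\frac{\lambda}{c}\Big).
\end{equation}
Moreover, for all $n\geq1$ and $N\geq\lambda/2$ we have
\begin{equation}\label{eq:remainder}
|\spt(n)-\Sigma_N(n,V_1)|<51\sqrt{\lambda N}\,(2+\log N)\exp\Big(-\frac16\log^2\frac{2N}{\lambda}\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:round}
If $n\geq1$ and $N\geq28\lambda\exp(\sqrt{6\log\lambda})$, then $\spt(n)$ is the integer nearest to $\Sigma_N(n,V_1)$.
\end{corollary}

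The leading terms of \eqref{eq:exact} are close to the classical ones. This gives an elementary expansion with an explicit error of polynomial size.

\begin{corollary}\label{cor:HR}
For all $n\geq1$ we have
\[
\bigg|\spt(n)-\frac{\sqrt3}{\pi\sqrt{24n-1}}\sum_{c\leq\lambda/2}\sqrt c\,A_c(n)e^{\lambda/c}\bigg|<37\lambda(1+\log\lambda).
\]
In particular, $|E_s(n)|<e^{\lambda/2}/\sqrt{24n-1}$ for $n\geq200$.
\end{corollary}

For comparison we recall what estimates for $\sum_{c\leq x}A_c(n)/c$ give. The method of Goldfeld and Sarnak \cite{GS} yields
\begin{equation}\label{eq:GS}
\sum_{c\leq x}\frac{A_c(n)}{c}\ll_{n,\epsilon}x^{\frac16+\epsilon}\qquad(n\geq1);
\end{equation}
see \cite[Thm. 3]{AA}, and \cite{gonzalez} for an explicit version. Building on \cite{AAimrn}, Andersen and Wu \cite{AW} obtained the uniform bound $(x^{1/6}+n^{2/9})(nx)^\epsilon$. By partial summation,
\[
\spt(n)-\Sigma_N(n,g)\ll_\epsilon(n/N)^{\frac12}\big(N^{\frac16}+n^{\frac29}\big)N^\epsilon\qquad(N\geq\sqrt n).
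\]
This determines $\spt(n)$ from $n^{3/2+\epsilon}$ terms. The Linnik--Selberg conjecture, which predicts the bound $(nx)^\epsilon$, would lower the number to $n^{1+\epsilon}$. Corollary \ref{cor:round} needs only $n^{1/2+o(1)}$ terms. (A finite formula of a different kind, as a trace of singular moduli, is given in \cite[Thm. 2]{AA}.)

One can also keep the terms of \eqref{eq:AA} and change only the cutoff.

\begin{theorem}\label{thm:cutoff}
Let $A>0$. For every sufficiently large $Y$ there is a smooth non-decreasing function $\Omega$, equal to $0$ on $(0,Y^{-1}]$ and to $1$ on $[Y^{-1/3},\infty)$, such that for all $n\geq1$ we have
\[
\spt(n)=\Sigma(n,g\Omega)+O_A(n^{\frac34}Y^{-A}).
\]
Consequently, if $\epsilon>0$ and $n$ is sufficiently large, then $\spt(n)$ is the integer nearest to $\Sigma_N(n,g)$ for some $N\leq n^{1/2+\epsilon}$.
\end{theorem}

The exact analogue of the theorem of Hardy and Ramanujan would use $O(\sqrt n)$ terms, that is, a fixed function $w$ which vanishes near $0$. We show that this analogue is false. Call a smooth function $\phi$ on $(0,\infty)$ \emph{admissible} if
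\begin{equation}\label{eq:adm}
\Big(u\frac{d}{du}\Big)^k\phi(u)\ll_{k,A}\min(u^{\frac12},u^{-A})\qquad\text{for all }k,A\geq0.
\end{equation}
Examples are $g-V_a$ and $g-g\Omega$. Let $\cR$ be the set of those $r_j$ which belong to a form with nonzero first Fourier coefficient. Its elements are counted without multiplicity.

\begin{theorem}\label{thm:optimal}
Suppose that $g-w$ is admissible and that $\spt(n)=\Sigma(n,w)+o(n^{1/4})$.
\begin{enumerate}
\item The function $w$ does not vanish identically on any interval $(0,u_0)$.
\item Assume that $\#(\cR\cap(0,T])\sim T^2/12$. If $w(u)\ll\exp(-\kappa\log^2u)$ as $u\to0$, then $\kappa\leq6/\pi$.
\end{enumerate}
\end{theorem}

Part (1) is unconditional. Applied to a smooth average of the partial sums of \eqref{eq:AA}, it shows that their error cannot be $o(n^{1/4})$ uniformly on any range $\alpha\lambda\leq N\leq\beta\lambda$ with $0<\alpha<\beta$. Theorem \ref{thm:main} attains every $\kappa<6/\pi$, so its rate of decay is optimal under the assumption in part (2). By Weyl's law, this assumption holds if almost all eigenvalues are simple and almost all eigenforms have nonzero first coefficient. We expect this but cannot prove it.

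The integral \eqref{eq:V} is modelled on the approximate functional equation of an $L$-function, in which an auxiliary even function can be used to cancel poles (see \cite[\S5.2]{IK}). Here the role of the $L$-function is played by Selberg's Kloosterman zeta function \cite{selberg}, in the form with Bessel functions studied by Fay \cite{fay}. It has infinitely many poles, but since the eta multiplier has no continuous spectrum, we can remove the whole spectral contribution.

Section \ref{sec:prelim} collects the spectral theory that we use. In Section \ref{sec:rj} we bound $r_j$ from below, and in Section \ref{sec:V} we estimate $V_a$. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:main}, and Theorem \ref{thm:cutoff} in Section \ref{sec:cutoff}. In Section \ref{sec:R} we show that $\cR$ is large, and in Section \ref{sec:optimal} we deduce Theorem \ref{thm:optimal}.

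\section{Preliminaries}\label{sec:prelim}
We write $z=x+iy$ and $s=\sigma+it$. With $\tau$ the divisor function, Lehmer \cite[Thm. 8]{lehmer} proved that the real numbers $A_c(n)$ satisfy
\begin{equation}\label{eq:lehmer}
|A_c(n)|\leq\tau(c)\sqrt c.
\end{equation}

The following facts are in \cite[\S\S2--5]{AAimrn}; our normalization is that of \cite[\S2]{AW}. Let $\Delta:=y^2(\partial_x^2+\partial_y^2)-\frac{iy}{2}\partial_x$ act on the square-integrable functions which transform under $\SL_2(\Z)$ like $y^{1/4}\eta(z)$. This space has an orthonormal basis $u_0,u_1,\dots$ with $-\Delta u_j=(\frac14+r_j^2)u_j$ and
\[
u_j(z)=\sum_{m\equiv1\,(24)}\mu_j(m)W_{\frac14\operatorname{sgn}m,\,ir_j}\big(\tfrac{\pi}{6}|m|y\big)e\big(\tfrac{mx}{24}\big).
\]
Thus $\cR=\{r_j:j\geq1,\ \mu_j(1)\neq0\}$. We have $r_0=i/4$, and \cite[Cor. 5.3]{AAimrn} and Weyl's law give
\begin{equation}\label{eq:weyl}
r_1>1.9,\qquad r_j^2\sim12j.
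\end{equation}
By \cite[Thm. 1.5]{AAimrn} or \cite[Thm. 4.1]{AD}, uniformly in $m$ and $T\geq1$,
\begin{equation}\label{eq:mean}
\sum_{0<r_j\leq T}|\mu_j(m)|^2e^{-\pi r_j}\ll T^3.
\end{equation}
The raising and lowering operators $R:=\frac14+iy\partial_x+y\partial_y$ and $L:=\frac14+iy\partial_x-y\partial_y$ satisfy
\begin{equation}\label{eq:RL}
\langle f,-\Delta f\rangle=\|Rf\|^2-\tfrac5{16}\|f\|^2=\|Lf\|^2+\tfrac3{16}\|f\|^2.
\end{equation}

We take the $u_j$ to be Hecke eigenforms. Then $b_j(m):=|m|^{1/2}\mu_j(m)$ satisfies
\begin{equation}\label{eq:hecke}
a_j(p)b_j(m)=b_j(p^2m)+p^{-\frac12}\Big(\frac{12m}{p}\Big)b_j(m)+b_j(m/p^2)
\end{equation}
for primes $p\geq5$, the last term being zero unless $p^2\mid m$. If $j\geq1$ and $\mu_j(1)\neq0$, then $u_j$ has a nonzero Shimura lift. This is a Maass cusp form on $\Gamma_0(6)$ with spectral parameter $2r_j$ and Hecke eigenvalues $(\frac{12}{p})a_j(p)$. For such $j$ it follows that $a_j(p)\in[-p,p]$ and, by strong multiplicity one, that the sequence $(a_j(p))_{p\geq5}$ determines $r_j$.

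For admissible $\phi$ and $|\sigma|<1/2$ put
\[
\widehat\phi(s):=\int_0^\infty K_s(u)\phi(u)\frac{du}{u}.
\]
The Kontorovich--Lebedev transform $\phi\mapsto\widehat\phi(it)$ extends to a unitary map from $L^2(\R_+,du/u)$ onto $L^2(\R_+,2\pi^{-2}t\sinh(\pi t)\,dt)$, with inverse
\begin{equation}\label{eq:KL}
\phi(u)=\frac{2}{\pi^2}\int_0^\infty\widehat\phi(it)K_{it}(u)\,t\sinh(\pi t)\,dt
\end{equation}
(see \cite[Ch. 2]{yakubovich}). The operator $\cB:=(u\frac{d}{du})^2-u^2$ preserves admissibility and acts on $I_s$ and $K_s$ as multiplication by $s^2$. Hence $\widehat{\cB\phi}(s)=s^2\widehat\phi(s)$. Moving the path in $K_{it}(u)=\frac12\int_\R e^{-u\cosh v+itv}dv$ to $\im v=\theta$ gives
\begin{equation}\label{eq:Kbound}
|K_{it}(u)|\leq e^{-\theta t}K_0(u\cos\theta)\qquad(0\leq\theta<\pi/2).
\end{equation}

\begin{lemma}\label{lem:kuz}
If $\phi$ is admissible and $n\geq1$, then
\[
\sum_{c=1}^\infty\frac{A_c(n)}{c}\phi\Big(\frac\lambda c\Big)=\frac13\sum_{j\geq1}\overline{\mu_j(1)}\,b_j(1-24n)\,\widehat\phi(2ir_j),
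\]
and the right side converges absolutely.
\end{lemma}

\begin{proof}
When $\phi$ vanishes near $0$ this is the Kuznetsov formula of \cite[Thm. 4.1]{AAimrn}, as stated in \cite[\S2]{AW}. In general, fix a smooth function $\rho$ equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. The functions $\phi_\delta(u):=\phi(u)(1-\rho(u/\delta))$ satisfy \eqref{eq:adm} uniformly for $0<\delta<1$. We apply the formula to $\phi_\delta$ and let $\delta\to0$.

The left side converges uniformly in $\delta$ by \eqref{eq:GS} and partial summation. For $r>1$, taking $\theta=\pi/2-1/r$ in \eqref{eq:Kbound} gives $K_{2ir}(u)\ll e^{-\pi r}(r/u)^{1/4}$. Therefore
\[
\widehat{\phi_\delta}(2ir)=(2r)^{-4}\,\widehat{\cB^2\phi_\delta}(2ir)\ll r^{-\frac{15}{4}}e^{-\pi r}.
\]
By \eqref{eq:mean}, dominated convergence applies on the right side.
\end{proof}

\section{Bounds for the spectral parameters}\label{sec:rj}
To obtain explicit constants we need a form of \eqref{eq:weyl} which holds for every $j$. We use Neumann bracketing.

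\begin{proposition}\label{prop:rj}
For all $j\geq1$ we have $r_j^2\geq\pi j/2$.
\end{proposition}

\begin{proof}
Since $r_1>1.9$ we may assume that $j\geq3$. Suppose that $r_j^2<\pi j/2$, and put $K:=\sqrt{\pi j+5/8}>3.16$. Let $f\neq0$ lie in the span of $u_0,\dots,u_j$. The function
\[
\mathcal E(f):=\tfrac12\big(|Rf|^2+|Lf|^2\big)=|yf_y|^2+|\tfrac14f+iyf_x|^2
\]
is $\SL_2(\Z)$-invariant. By \eqref{eq:RL}, its integral over the standard fundamental domain $\mathcal F$ is at most $(r_j^2+\frac5{16})\|f\|^2<\frac12K^2\|f\|^2$.

Let $y_0:=\sqrt3/2$. The half-strip $|x|\leq\frac12$, $y\geq y_0$ contains $\mathcal F$, and it is covered by $\mathcal F$ and the image of $\mathcal F$ under $z\mapsto-1/z$. So $\mathcal E(f)-K^2|f|^2$ has negative integral over the half-strip. Writing $f=\sum_{l\in\Z}f_l(y)e((l+\frac1{24})x)$ and $q_l(y):=2\pi(l+\frac1{24})y-\frac14$, we obtain
\begin{equation}\label{eq:neg}
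\sum_{l\in\Z}\int_{y_0}^\infty\Big(|yf_l'|^2+(q_l^2-K^2)|f_l|^2\Big)\frac{dy}{y^2}<0.
\end{equation}

For $l\neq0$ and $y\geq y_0$ we have $|q_l(y)|\geq(2\pi|l|-\frac{\pi}{12})y\geq6|l|y$. Put $M:=K/(3\sqrt3)$ and
\[
Y_0:=4.42(K+\tfrac14),\qquad Y_l:=M/|l|\quad(l\neq0).
\]
Then $|q_l(y)|\geq K$ for $y\geq y_0\max(1,Y_l)$. If $Y_l>1$, the Neumann eigenvalues of $-y^2\frac{d^2}{dy^2}$ on $[y_0,y_0Y_l]$ are $0$ and $\frac14+(\pi k/\log Y_l)^2$ for $k\geq1$. At most $1+\frac K\pi\log Y_l$ of them are less than $K^2$. If $f_l$ is orthogonal on this interval to the corresponding eigenfunctions, then the $l$th term of \eqref{eq:neg} is non-negative. Hence the total number of these linear conditions is at least $j+1$:
\[
j\leq\frac K\pi\log Y_0+2\sum_{1\leq l<M}\Big(1+\frac K\pi\log\frac Ml\Big).
\]
For $M>1$ we have $\sum_{l<M}\log(M/l)\leq M-1$. Multiplying by $\pi/K$ gives
\[
K-\frac{5}{8K}\leq\log\big(4.42(K+\tfrac14)\big)+
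\begin{cases}0&\text{if }K\leq3\sqrt3,\\ 0.385K-0.79&\text{if }K>3\sqrt3.\end{cases}
\]
At $K=3.16$ the two sides are $2.96\ldots$ and $2.71\ldots$. As $K$ decreases to $3\sqrt3$ they tend to $5.07\ldots$ and $4.39\ldots$. In each range the left side has the larger derivative, so we have a contradiction.
\end{proof}

\section{Bounds for $V_a$}\label{sec:V}
We begin with the product. Note that $G_a(\frac12)$ and $G_a(\frac32)$ are positive by \eqref{eq:weyl}.

\begin{lemma}\label{lem:G}
For $a>\pi/48$ there is a $\delta>0$ such that $G_a(s)\ll_a\exp(2a\sigma^2-\delta t^2)$. Also
\[
|G_1(s)|\leq\min(1,|s|^{-2})\exp\big(\tfrac32\sigma^2-\tfrac12t^2\big),\qquad G_1(\tfrac12)>1.28,\qquad G_1(\tfrac32)>7.6.
\]
\end{lemma}

\begin{proof}
Recall that $\prod_{j\geq1}(1+v^2/(\pi j)^2)=v^{-1}\sinh v$. Since $4r_j^2\sim48j$, the product in $G_a$ is $O_b(e^{b|s|^2})$ for any $b>\pi/48$. Taking $b<a$ gives the first claim.

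Proposition \ref{prop:rj} gives $16r_j^4\geq4\pi^2j^2$. With $v=|s|^2/2$, the product therefore has modulus at most $v^{-1}\sinh v$, and for $s\in\{\frac12,\frac32\}$ it is at least $v^{-1}\sin v$. The other claims follow.
\end{proof}

\begin{proposition}\label{prop:small}
For $0<u\leq2$ and $\sigma\geq2$ we have
\[
V_a(u)\ll_a e^{2a\sigma^2}u^\sigma\qquad\text{and}\qquad|V_1(u)|\leq0.103\,e^{\frac32\sigma^2}(u/2)^\sigma.
\]
\end{proposition}

\begin{proof}
The power series gives $|I_s(u)|\leq e^{1/3}(u/2)^\sigma/|\Gamma(1+s)|$, and we have
\[
\frac{1}{|\Gamma(1+s)|}\leq\frac1{\Gamma(1+\sigma)}\prod_{k\geq3}\Big(1+\frac{t^2}{k^2}\Big)^{\frac12}\leq\frac12\min\big(e^{\frac\pi2|t|},e^{\frac15t^2}\big).
\]
By Lemma \ref{lem:G} we may move the line in \eqref{eq:V} to $\re s=\sigma$, and the first bound follows. On this line
\[
|sh_1(s)|\leq\frac12\Big(\frac{1}{1.28\cdot3.75}+\frac1{7.6\cdot1.75}\Big)e^{\frac32\sigma^2-\frac12t^2}\leq0.142\,e^{\frac32\sigma^2-\frac12t^2}.
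\]
The second bound follows because $\frac{0.142}{2\pi}e^{1/3}\int_\R e^{-3t^2/10}dt<0.103$.
\end{proof}

\begin{proposition}\label{prop:large}
The function $\phi_a:=g-V_a$ is real and admissible, and $\widehat{\phi_a}(it)=-h_a(it)$ for $t>0$. For $u\geq2$ we have $|\phi_1(u)|\leq2.3e^{-u/2}$.
\end{proposition}

\begin{proof}
Move the line in \eqref{eq:V} to $\re s=0$. The poles at $\frac12$ and $\frac32$ contribute $I_{1/2}(u)-I_{3/2}(u)$. Since $h_a$ is even and $I_{it}-I_{-it}=-\frac{2i}{\pi}\sinh(\pi t)K_{it}$, we find that
\begin{equation}\label{eq:phi}
\phi_a(u)=-\frac2{\pi^2}\int_0^\infty h_a(it)K_{it}(u)\,t\sinh(\pi t)\,dt.
\end{equation}
The Gaussian decay of $h_a$ allows differentiation under the integral sign. Then \eqref{eq:adm} follows from \eqref{eq:V} for $u\leq2$, and from \eqref{eq:phi} for $u\geq2$. Comparing \eqref{eq:phi} with \eqref{eq:KL} gives $\widehat{\phi_a}(it)=-h_a(it)$, as both sides are continuous.

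The two fractions which define $h_1(it)$ have the same sign, so Lemma \ref{lem:G} gives
\[
|th_1(it)|\leq\frac{te^{-t^2/2}}{1.28(t^2+\frac14)}\leq\frac{e^{-t^2/2}}{1.28}.
\]
We use \eqref{eq:Kbound} with $\theta=\pi/3$. For $u\geq2$ we have $K_0(u/2)\leq K_{1/2}(u/2)\leq\sqrt{\pi/2}\,e^{-u/2}$, and hence
\[
|\phi_1(u)|\leq\frac{\sqrt{\pi/2}}{1.28\pi^2}\,e^{-\frac u2}\int_\R e^{-\frac12t^2+\frac{2\pi}{3}t}dt<2.3e^{-\frac u2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Note that $\frac\pi6(24n-1)^{1/4}=\sqrt{\pi\lambda/6}$. From $\sum_{c\leq X}\tau(c)\leq X(1+\log X)$ and partial summation we have, for $X\geq1$,
\begin{equation}\label{eq:div}
\sum_{c\leq X}\frac{\tau(c)}{c^{1/2}}\leq2\sqrt X(1+\log X),\qquad
X^2\sum_{c>X}\frac{\tau(c)}{c^{5/2}}\leq\frac53\sqrt X\Big(\frac53+\log X\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound for $V_a$ is Proposition \ref{prop:small} with $\sigma=\max(2,\frac1{4a}\log\frac1u)$. Since $G_a(2ir_j)=0$, Proposition \ref{prop:large} shows that $\widehat{\phi_a}(2ir_j)=0$ for all $j\geq1$. Thus $\Sigma(n,\phi_a)=0$ by Lemma \ref{lem:kuz}, and \eqref{eq:exact} follows from \eqref{eq:AA}.

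Now put $\ell:=\log(2N/\lambda)\geq0$ and $\sigma:=\max(2,\ell/3)$. For $c>N$, Proposition \ref{prop:small} gives
\[
|V_1(\lambda/c)|\leq0.103\,e^{\frac32\sigma^2-\sigma\ell}(N/c)^2=0.103\,e^{\frac32(\sigma-\ell/3)^2}e^{-\ell^2/6}(N/c)^2.
\]
By \eqref{eq:lehmer} and \eqref{eq:div} we obtain
\begin{equation}\label{eq:tail}
|\spt(n)-\Sigma_N(n,V_1)|\leq0.125\,e^{\frac32(\sigma-\ell/3)^2}\sqrt{\lambda N}\,(2+\log N)e^{-\ell^2/6}.
\end{equation}
This gives \eqref{eq:remainder}, since $0\leq\sigma-\ell/3\leq2$ and $0.125e^6<51$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:round}]
Here $\ell=4+v$ with $v\geq\sqrt{6\log\lambda}>2$, so $\sigma=\ell/3$. We have $\sqrt{\lambda N}=\lambda e^{\ell/2}/\sqrt2$ and
\[
\lambda\leq e^{v^2/6},\qquad 2+\log N\leq6+v+\frac{v^2}{6}\leq6e^{5v/6},\qquad \frac{\ell^2}{6}-\frac\ell2=\frac23+\frac{5v}{6}+\frac{v^2}{6}.
\]
So the right side of \eqref{eq:tail} is less than $0.09\cdot6e^{-2/3}<\frac12$.
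\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HR}]
Let $X:=\lambda/2$ and $g_0(u):=e^u/\sqrt{2\pi u^3}$. The main term in the corollary is $\Sigma_X(n,g_0)$. Since
\[
g(u)=g_0(u)-\sqrt{\frac{2}{\pi u}}\Big(1+\frac1{2u}\Big)e^{-u},
\]
Proposition \ref{prop:large} gives $|V_1(u)-g_0(u)|<1$ for $u\geq2$. Proposition \ref{prop:small} gives $|V_1(u)|\leq42(u/2)^2$ for $u\leq2$. By \eqref{eq:exact}, \eqref{eq:lehmer} and \eqref{eq:div},
\[
|\spt(n)-\Sigma_X(n,g_0)|\leq\sqrt{\pi\lambda X/6}\,(72\log X+119)<37\lambda(1+\log\lambda).
\]

Now let $n\geq200$, so that $\lambda>36$. We have $|A_c(n)|\leq c$, and $c^{3/2}e^{\lambda/c}$ decreases for $c\leq X$. Hence the terms with $3\leq c\leq X$ contribute at most $\frac34e^{\lambda/3}$. As $A_2(n)=(-1)^n$, we get
\[
\sqrt{24n-1}\,e^{-\frac\lambda2}|E_s(n)|\leq\frac{\sqrt6}{\pi}+\frac{6\lambda}{\pi}\Big(\frac34e^{-\frac\lambda6}+37\lambda(1+\log\lambda)e^{-\frac\lambda2}\Big)<0.92.\qedhere
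\]
\end{proof}

\section{Proof of Theorem \ref{thm:cutoff}}\label{sec:cutoff}
We average the point of truncation over one full period of each low frequency. Implied constants in this section may depend on $A$.

Let $U:=(\log Y)^{2/3}$, and let $\gamma_0$ be the convolution of the uniform probability densities on the intervals $[-\frac{\pi}{2r_j},\frac{\pi}{2r_j}]$ with $0<r_j\leq U$. By \eqref{eq:weyl} there are $J\asymp U^2$ factors, and $\gamma_0$ is supported in $[-S_0,S_0]$ with $S_0\ll U$. Write $\widetilde\gamma(s):=\int\gamma(v)e^{sv}dv$. Then
\[
\widetilde\gamma_0(2ir)=\prod_{0<r_j\leq U}\frac{\sin(\pi r/r_j)}{\pi r/r_j}.
\]
This vanishes at each $r_j\leq U$ and has modulus at most $\pi^{-J}$ for $r>U$. Therefore
\begin{equation}\label{eq:gamma0}
\widetilde\gamma_0(\pm2ir_j)\ll Y^{-A}\qquad\text{for all }j\geq1.
\end{equation}

Let $M:=\lceil3A\rceil$. Let $\gamma$ be the convolution of a fixed smooth probability density supported in $[-1,1]$ with the $M$ probability densities
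\[
e^{-(k+\frac12)v}\gamma_0(v)\big/\widetilde\gamma_0(k+\tfrac12),\qquad0\leq k<M.
\]
The denominators are at least $1$, since $\gamma_0$ is even. The support of $\gamma$ lies in $[-S,S]$, where $S:=1+MS_0\leq\frac16\log Y$ for large $Y$. At $s=k+\frac12\pm2ir_j$ with $k\geq0$ we have $\widetilde\gamma(s)\ll r_j^{-3}e^{\sigma S}$, the decay coming from the smooth factor. If $k<M$, then \eqref{eq:gamma0} improves this by a factor $Y^{-A}$.

Put $\Omega(u):=\int_{-\infty}^{\log(u\sqrt Y)}\gamma(v)\,dv$. This function has the required shape, and $\phi:=g(1-\Omega)$ is admissible. The power series of the Bessel functions give
\[
g(u)K_{2ir}(u)=e^{-\pi r}\sum_{k\geq0}\sum_\pm c_k^\pm(r)u^{k+\frac12\pm2ir},
\]
with $c_k^\pm(r)\ll1$ uniformly for $r\geq1$. With $s=k+\frac12\pm2ir_j$ it follows that
\[
\widehat\phi(2ir_j)=e^{-\pi r_j}\sum_{k\geq0}\sum_\pm c_k^\pm(r_j)\frac{Y^{-s/2}\,\widetilde\gamma(s)}{s}\ll r_j^{-4}e^{-\pi r_j}\big(Y^{-A}+Y^{-M/3}\big).
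\]
Lemma \ref{lem:kuz} and \eqref{eq:mean} now give $\Sigma(n,\phi)\ll n^{3/4}Y^{-A}$, which is the first assertion.

For the second, take $Y=n^{\epsilon/2}$ and $A=2/\epsilon$. Then $\Sigma(n,g\Omega)=\spt(n)+o(1)$ is a weighted mean of the real numbers $\Sigma_N(n,g)$ with $\lambda Y^{1/3}\leq N\leq\lambda Y$. By \eqref{eq:lehmer}, consecutive partial sums in this range differ by $O(\tau(N)\sqrt n/N)=o(1)$. So one of them is $\spt(n)+o(1)$. \qed

\section{A lower bound for the size of $\cR$}\label{sec:R}
For real $t$ put
\[
B_c(t):=\int_{-\pi/2}^{\pi/2}K_{2it}\Big(\frac{\pi}{6c}e^{i\theta}\Big)e^{i\theta/2}d\theta.
\]
Proskurin's formula \cite[Lemma 3]{proskurin} (see also \cite[\S3]{AAimrn} and \cite[\S4]{AD}) evaluates the norm of a Poincar\'e series in two ways. For the eta multiplier and the first Fourier coefficient it reads
\begin{equation}\label{eq:pros}
\frac{2\pi^2}{|\Gamma(\frac34+it)|^2}\sum_{j\geq0}\frac{|\mu_j(1)|^2}{\cosh2\pi r_j+\cosh2\pi t}=\frac6\pi+2\sum_{c\geq1}\frac{A_c(0)}{c^2}B_c(t).
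\end{equation}

\begin{lemma}\label{lem:B}
For real $t$ we have $B_c(t)\ll(1+|t|)^{-3/2}\log2c$. For $|\re t|\geq1$ and $|\im t|\leq\frac12$ we have
\[
B_c(t)=\sum_\pm\beta(\pm t)c^{\mp2it}\big(1+O(|t|^{-1}c^{-2})\big),
\]
where $\beta$ does not depend on $c$ and $\beta(t)\ll|t|^{-3/2+2\im t}$.
\end{lemma}

\begin{proof}
Integrating the power series term by term shows that $B_c(t)=B_c^+(t)+B_c^+(-t)$, where
\[
B_c^+(t)=\frac{\pi i}{\sinh2\pi t}\sum_{k\geq0}\frac{(\pi/12c)^{2it+2k}}{k!\,\Gamma(1+k+2it)}\cdot\frac{\sin\pi(it+k+\frac14)}{2it+2k+\frac12}.
\]
The second claim follows on applying Stirling's formula to the term $k=0$. It implies the first claim for $|t|\geq1$. For real $|t|\leq1$ we use $K_{2it}(\zeta)\ll\log(2/|\zeta|)$, which holds for $|\zeta|\leq1$ and $\re\zeta\geq0$.
\end{proof}

In the next result it is essential that the constant exceeds $2/\pi$.

\begin{proposition}\label{prop:R}
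We have $\#(\cR\cap(0,T])\geq\frac23T\log T-O(T)$.
\end{proposition}

\begin{proof}
We use a test function of the kind employed to detect low-lying zeros of $L$-functions \cite{HuR}. Since $3.3>\pi$, there is a real even $b\in C_c^\infty(-\frac12,\frac12)$ with $\int b'^2<3.3^2\int b^2$. Put
\[
f(\zeta):=(3.3^2-\zeta^2)\Big(\int b(v)e^{i\zeta v}dv\Big)^2.
\]
Then $\int_\R f>0$ by Plancherel's theorem, $f(\zeta)\leq0$ for real $|\zeta|\geq3.3$, and $f(\zeta)\ll_Ae^{|\im\zeta|}(1+|\zeta|)^{-A}$.

Let $T$ be large, $\Lambda:=\frac92\log T$, and $\xi\in[T,2T]$. Define
\[
H(t):=f(\Lambda(t-\xi)),\qquad H^*(t):=H(t+\tfrac i2)+H(t-\tfrac i2),
\]
and $\omega(t):=\Gamma(\frac34+it)\Gamma(\frac34-it)\cosh\pi t$. For $|\im r|<\frac12$ we have
\[
\frac{4\cosh\pi r\cosh\pi t}{\cosh2\pi r+\cosh2\pi t}=\sum_\pm\frac1{\cosh\pi(t\pm r)},\qquad
\int_\R\frac{H^*(t)\,dt}{\cosh\pi(t-r)}=2H(r),
\]
the latter by the residue theorem. So integrating \eqref{eq:pros} against $H^*\omega$ gives
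\begin{equation}\label{eq:trace}
\pi^2\sum_{j\geq0}\frac{|\mu_j(1)|^2}{\cosh\pi r_j}\big(H(r_j)+H(-r_j)\big)=\int_\R H^*(t)\omega(t)\Big(\frac6\pi+2\sum_{c\geq1}\frac{A_c(0)}{c^2}B_c(t)\Big)dt.
\end{equation}

We may restrict the integral to $[T/2,3T]$, and we may move the part containing $H(t\pm\frac i2)$ to $\im t=\mp\frac12$. For the constant term and for $c\leq T^{7/4}$, the rapid decay of $f$ makes the resulting errors $O(T^{-1})$. In this region $\omega(t)\sim\pi t^{1/2}$. Hence the constant term contributes
\begin{equation}\label{eq:mainterm}
(12+o(1))\,\xi^{\frac12}\Lambda^{-1}\int_\R f.
\end{equation}
For $c>T^{7/4}$ we stay on the real line. By Lemma \ref{lem:B} and \eqref{eq:lehmer}, these terms contribute
\[
\ll e^{\Lambda/2}\,T^{\frac12}\,T^{-\frac32}\,T^{-\frac78+\epsilon}=T^{\frac38+\epsilon}.
\]
For $c\leq T^{7/4}$ we move the contour. By Lemma \ref{lem:B}, these terms contribute
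\[
\ll T^{-1}+\int_{T/2}^{3T}|H(v)P(v)|\,dv,\qquad P(v):=\sum_{c\leq T^{7/4}}\frac{A_c(0)}{c^{1+2iv}}.
\]
The mean value theorem for Dirichlet polynomials \cite[Thm. 9.1]{IK} and \eqref{eq:lehmer} give $\int_{T/2}^{3T}|P|^2\ll T^{7/4+\epsilon}$. So the last contribution is $O(T^{3/8+\epsilon})$ on average over $\xi$.

It follows that \eqref{eq:mainterm} dominates the right side of \eqref{eq:trace} for all $\xi\in[T,2T]$ outside a set of measure $o(T)$. On the left side the term $j=0$ is $O(T^{-1})$, and $H(-r_j)\leq0$ for $j\geq1$. So each such $\xi$ lies within $3.3/\Lambda$ of a point of $\cR$. Therefore, for large $T$,
\[
\#(\cR\cap(T,2T])\geq(1-o(1))\frac{T\Lambda}{6.6}\geq\frac23T\log T.
\]
Summing over dyadic intervals completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:optimal}}\label{sec:optimal}
We first show that every point of $\cR$ must be a zero of the transform.

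\begin{lemma}\label{lem:negative}
Let $r>0$. A nonzero linear combination $f$ of the $u_j$ with $r_j=r$ has a nonzero Fourier coefficient of negative index.
\end{lemma}

\begin{proof}
Suppose not. Then $Rf$ is obtained from $f$ by replacing $W_{1/4,ir}$ with $-W_{5/4,ir}$, and $\|Rf\|^2=(r^2+\frac9{16})\|f\|^2$ by \eqref{eq:RL}. Integrate $|f|^2$ and $|Rf|^2$ against the Eisenstein series $E(z,s)$ of weight $0$ and unfold. The same Dirichlet series appears in both cases. Comparing the residues at $s=1$ gives $Q(\frac54)=(r^2+\frac9{16})Q(\frac14)$, where, by \cite[7.611 \#4]{GR},
\[
Q(k):=\int_0^\infty W_{k,ir}(y)^2\frac{dy}{y}=\frac{2\pi\im\frac{\Gamma'}{\Gamma}(\frac12-k+ir)}{\sinh(2\pi r)\,|\Gamma(\frac12-k+ir)|^2}.
\]
This forces $\frac{\Gamma'}{\Gamma}(\frac14+ir)-\frac{\Gamma'}{\Gamma}(-\frac34+ir)=(-\frac34+ir)^{-1}$ to be real, which it is not.
\end{proof}

\begin{proposition}\label{prop:vanish}
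If $\phi$ is admissible and $\Sigma(n,\phi)=o(n^{1/4})$, then $\widehat\phi(2ir)=0$ for all $r\in\cR$.
\end{proposition}

\begin{proof}
In this proof $j\geq1$ runs over the indices with $\mu_j(1)\neq0$, and $m$ over the negative integers congruent to $1$ modulo $24$. Put $\alpha_j:=\overline{\mu_j(1)}\,\widehat\phi(2ir_j)$. By Lemma \ref{lem:kuz}, the series $D(m):=\sum_j\alpha_jb_j(m)$ converges absolutely and tends to $0$ as $m\to-\infty$.

We claim that $D(m)=0$ for every $m$. Fix $m$ and a prime $p\nmid6m$. Let $\nu$ be the finite atomic measure $\sum_j\alpha_jb_j(m)\delta_{a_j(p)}$ on $[-p,p]$. Define polynomials $U_k$ by $\sum_kU_k(v)\zeta^k=(1-v\zeta+\zeta^2)^{-1}$, and put $d_k:=\int U_k\,d\nu$. By \eqref{eq:hecke},
\[
D(p^{2k}m)=d_k-p^{-\frac12}\Big(\frac{12m}{p}\Big)d_{k-1}\qquad(k\geq1),
\]
and so $d_k\to0$. Thus $\sum_kd_k\zeta^k$ is holomorphic for $|\zeta|<1$. This means that the Cauchy transform of $\nu$, in the variable $\zeta+\zeta^{-1}$, continues holomorphically to the complement of $[-2,2]$. Hence $\nu$ has no atoms outside $[-2,2]$. Writing $v=2\cos\theta$, we have $\int2\cos k\theta\,d\nu=d_k-d_{k-2}\to0$. By Wiener's lemma, a measure on the circle whose Fourier coefficients tend to zero has no atoms. So $\nu=0$, and its total mass $D(m)$ vanishes.

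Repeated use of \eqref{eq:hecke} now gives $\sum_j\alpha_jb_j(m)q(a_j(5),a_j(7),\dots)=0$ for every polynomial $q$ in finitely many variables. By the Stone--Weierstrass theorem, the measure on $\prod_{p\geq5}[-p,p]$ which places the mass $\alpha_jb_j(m)$ at $(a_j(p))_p$ is zero. Since this point determines $r_j$, for each $r\in\cR$ and all $m$ we have
\[
\widehat\phi(2ir)\sum_{r_j=r}\overline{\mu_j(1)}\,b_j(m)=0.
\]
The proposition follows from Lemma \ref{lem:negative} with $f=\sum_{r_j=r}\overline{\mu_j(1)}u_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Let $\phi:=g-w$ and $F(s):=(s^2-\frac14)(s^2-\frac94)\widehat\phi(s)$. In both parts we may suppose that $w$ decays faster than any power at $0$. Then $\phi\neq0$, so $F\neq0$ by \eqref{eq:KL}. By \eqref{eq:AA} and Proposition \ref{prop:vanish}, we have $F(\pm2ir)=0$ for $r\in\cR$.

Let $\rho$ be as in the proof of Lemma \ref{lem:kuz}. The function $\psi:=(\cB-\frac14)(\cB-\frac94)(g\rho)$ is supported in $[1,2]$, and $\phi-g\rho=-w$ on $(0,1]$. Hence
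\[
F(s)=\widehat\psi(s)+(s^2-\tfrac14)(s^2-\tfrac94)\int_0^\infty K_s(u)(\phi-g\rho)(u)\frac{du}{u}
\]
is even and entire. With $k:=|\sigma|+1$ we have $|K_s(u)|\leq K_k(u)\leq\Gamma(k)(2/u)^k$, so
\begin{equation}\label{eq:growth}
F(s)\ll(1+|s|)^4\,2^k\,\Gamma(k)\Big(1+\int_0^1|w(u)|u^{-k-1}du\Big).
\end{equation}

Suppose that $w$ vanishes near $0$. Then \eqref{eq:growth} gives $\log|F(s)|\leq|\sigma|\log X+O(X)$ on the circle $|s|=X\geq2$. Let $Z(X)$ be the number of zeros of $F$ with $|s|\leq X$. Jensen's formula gives
\[
\int_1^XZ(v)\frac{dv}{v}\leq\frac2\pi X\log X+O(X).
\]
But $Z(X)\geq\frac23X\log X-O(X)$ by Proposition \ref{prop:R}. This contradiction proves (1).

For (2) we may take $\kappa>0$. Then \eqref{eq:growth} gives $\log|F(s)|\leq\sigma^2/(4\kappa)+o(|s|^2)$. So $F_1(\zeta):=F(\sqrt{-\zeta})$ is entire of exponential type, and $\log|F_1(\pm iv)|\leq(1+o(1))v/(8\kappa)$ as $v\to\infty$. It vanishes at the points $4r^2$ with $r\in\cR$, and by assumption $(1+o(1))X/48$ of these lie in $(0,X]$. Carleman's formula \cite[\S3.7]{titchmarsh} gives
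\[
\sum_{\substack{r\in\cR\\4r^2\leq X}}\Big(\frac1{4r^2}-\frac{4r^2}{X^2}\Big)\leq\frac1{2\pi}\int_1^X\Big(\frac1{v^2}-\frac1{X^2}\Big)\log|F_1(iv)F_1(-iv)|\,dv+O(1).
\]
Dividing by $\log X$ and letting $X\to\infty$, we obtain $\frac1{48}\leq\frac1{8\pi\kappa}$. Thus $\kappa\leq6/\pi$.
\end{proof}

\end{document}
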